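# Regular equals decomposable: a Hahn–Banach proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhancet and Kriegler proved that the regular and decomposable norms coincide for maps between the $L^p$-spaces of hyperfinite semifinite von Neumann algebras. We give a short proof for all $1\le p\le\infty$. The completely positive $2\times2$ block map is obtained by one Hahn–Banach extension, performed directly on the given algebras. The sublinearity needed for this extension is the Lieb–Ando inequality.

## 1. Introduction

Let $\mathcal M,\mathcal N$ be hyperfinite (approximately finite-dimensional) von Neumann algebras with normal semifinite faithful traces, both denoted by $\tau$. Let $1\le p\le\infty$ and $1/p+1/q=1$. For an operator space $E$, Pisier [P3] defines
$$L^\infty(\mathcal M;E)=\mathcal M\otimes_{\min}E,\qquad L^1(\mathcal M;E)=L^1(\mathcal M)\,\widehat\otimes\,E,$$
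and $L^p(\mathcal M;E)=(L^\infty(\mathcal M;E),L^1(\mathcal M;E))_{1/p}$. As usual, $L^1(\mathcal M)$ is the operator space predual of $\mathcal M^{\rm op}$ under the pairing $\tau(xy)$.

A linear map $T:L^p(\mathcal M)\to L^p(\mathcal N)$ is *regular* if
$$\|T\|_{\rm reg}=\sup_E\|T\otimes{\rm id}_E:L^p(\mathcal M;E)\to L^p(\mathcal N;E)\|<\infty .$$
It is *decomposable* [H, JR] if there are linear maps $v_1,v_2:L^p(\mathcal M)\to L^p(\mathcal N)$ such that
$$\Phi:\begin{bmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{bmatrix}\longmapsto\begin{bmatrix}v_1(x_{11})&T(x_{12})\\T^\circ(x_{21})&v_2(x_{22})\end{bmatrix},\qquad T^\circ(x)=T(x^*)^*,$$
is completely positive. Then $\|T\|_{\rm dec}$ is the infimum of $\max(\|v_1\|,\|v_2\|)$ over all such pairs.

**Theorem** ([AK, Theorem 3.24]). *A linear map $T:L^p(\mathcal M)\to L^p(\mathcal N)$ is regular if and only if it is decomposable, and then $\|T\|_{\rm reg}=\|T\|_{\rm dec}$.*

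### Previous work

The case $p=\infty$ is the decomposition theorem of Wittstock, Paulsen and Haagerup; see [H]. Pisier [P1] proved that regular maps on Schatten classes are the linear combinations of completely positive maps, and stated the hyperfinite extension without proof.

The only proof of the full isometric statement that we know is in [AK, §§3.4–3.6]. It has four parts.

1. Both norms are reduced to the case of adjoint-preserving maps.
2. For matrix algebras, the hard inequality $\|T\|_{\rm dec}\le\|T\|_{\rm reg}$ is deduced from two theorems of Pisier. One identifies the regular maps with an interpolation space [P1, Corollary 3.3] and rests on the matricial Szegő factorization theorem. The other decomposes the elements of that space [P2, Theorem 8.5 and Corollary 8.7].
3. The result is extended to finite-dimensional algebras with integer, rational and real trace weights. Two limit arguments then give the finite and semifinite cases.
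4. The case $p=\infty$ is quoted, and $p=1$ follows by duality.

Neuhardt [N] introduced the block-matrix form of the vector-valued norm used below. He proved a decomposition theorem for maps $L^p\to L^r$ when $p=\infty$ or $r=1$. Coine, Laforge and Ricard [CLR] recently proved a noncommutative Schur test without analytic factorization. Their result starts from a positive map, whereas here the positive maps must be constructed.

### What is new

The contribution is the proof, which uses none of the four parts above. Its key observation is that the Lieb–Ando inequality makes the gauge $\Gamma$ of Section 4 sublinear. A Hahn–Banach extension dominated by $\Gamma$ is automatically positive, and its diagonal entries are $v_1$ and $v_2$.

For matrix algebras, the off-diagonal restriction of $\Gamma$ is twice Pisier's norm $\rho_p$, whose triangle inequality he obtained from Szegő's theorem [P1, Theorem 3.1]. Step 1 below adapts the elementary estimate in the proof of [P1, Theorem 3.2].

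### What is quoted

Besides textbook facts on noncommutative $L^p$-spaces, operator spaces and interpolation, we use the following classical result.

**Semidiscreteness** ([EL, C]). If $\mathcal N$ is hyperfinite, the representation $x\otimes y\mapsto(\xi\mapsto x\xi y)$ of $\mathcal N\otimes\mathcal N^{\rm op}$ on $L^2(\mathcal N)$ is contractive for the minimal norm. That is, for $\alpha,\beta\in L^2(\mathcal N)$,
$$\Big|\sum_k\tau(\alpha x_k\beta y_k)\Big|\le\|\alpha\|_2\,\|\beta\|_2\,\Big\|\sum_kx_k\otimes y_k\Big\|_{\mathcal N\otimes_{\min}\mathcal N^{\rm op}}.\tag{S}$$

This involves neither $p$ nor $T$, and it is trivial for matrix algebras.

We also use Pisier's standard formula (F) for the norm of $L^p(\mathcal M;E)$, whose matrix case is used in [AK] too. A reader who accepts it needs only Sections 2–4. For completeness, Section 5 proves it from the definition.

## 2. Positive block matrices

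Unadorned tensor products are algebraic. We order $M_n(L^p(\mathcal M))$ as $L^p(M_n(\mathcal M))$. Thus $X\ge0$ if and only if $({\rm tr}\otimes\tau)(XY)\ge0$ for all positive $Y\in M_n(L^q(\mathcal M))$. A matrix over $L^p(\mathcal M)\otimes B(H)$ is called positive if its compressions to all finite-dimensional subspaces of $H$ are positive.

Let $X=[x_{ik,jl}]$ and $U=[u_{ik,jl}]$ be positive $2n\times2n$ matrices over $L^p(\mathcal M)$ and $B(H)$ respectively, where $i,j\le2$ and $k,l\le n$. Then
$$X\star U:=\Big[\sum_{k,l}x_{ik,jl}\otimes u_{ik,jl}\Big]_{i,j=1,2}\ \ge0.\tag{1}$$
Indeed, it equals $V^*(X\otimes U)V$ for the scalar matrix $V:\delta_i\mapsto\sum_k\delta_{ik}\otimes\delta_{ik}$.

For $E\subset B(H)$, $x\in L^p(\mathcal M)\otimes E$ and $a,b\in L^p(\mathcal M)_+$, write
$$x\prec(a,b)\qquad\text{if}\qquad\begin{bmatrix}a\otimes1&x\\x^*&b\otimes1\end{bmatrix}\ge0 .$$
The next lemma is standard; compare [N, Theorem 1]. Here $s(a)$ is the support of $a$, and multiplication acts on the first tensor factor.

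**Lemma 1.** *We have $x\prec(a,b)$ if and only if $x=a^{1/2}Kb^{1/2}$ for some $K\in\mathcal M\otimes E$ with $\|K\|_{\min}\le1$. One can take $K\in s(a)\mathcal Ms(b)\otimes E$, and it is then unique.*

*Proof.* Sufficiency follows from $\left[\begin{smallmatrix}1&K\\K^*&1\end{smallmatrix}\right]\ge0$. Uniqueness holds because $k\mapsto a^{1/2}kb^{1/2}$ is injective on $s(a)\mathcal Ms(b)$.

For necessity, first let $H=\mathbb C$. The columns $g,h$ of the square root of the block matrix satisfy $g^*g=a$, $h^*h=b$ and $g^*h=x$. Take polar decompositions $g=ua^{1/2}$, $h=vb^{1/2}$, and put $K=u^*v$.

In general, this argument in $\mathcal M\otimes B(F)$ gives a contraction $K_F$ for the compression of $x$ to each finite-dimensional $F\subset H$. Write $x=\sum x_m\otimes e_m$ with the $e_m$ linearly independent. Their compressions to a large enough $F$ remain independent, so $x_m=a^{1/2}k_mb^{1/2}$ with $k_m\in s(a)\mathcal Ms(b)$. By uniqueness, the compressions of $K=\sum k_m\otimes e_m$ are the $K_F$. Hence $\|K\|_{\min}\le1$. ∎

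By Lemma 1, Pisier's factorization formula [P3] reads as follows. For $x\in L^p(\mathcal M)\otimes E$,
$$\|x\|_{L^p(\mathcal M;E)}=\nu(x):=\inf_{x\prec(a,b)}\sqrt{\|a\|_p\|b\|_p}=\inf_{x\prec(a,b)}\tfrac12\big(\|a\|_p+\|b\|_p\big).\tag{F}$$
The two infima agree because $(a,b)$ may be replaced by $(ta,b/t)$ for $t>0$.

## 3. Decomposable maps are regular

Suppose $\Phi$ is completely positive. The maps $v_i$ are positive, hence bounded. (Otherwise there are $a_n\ge0$ with $\|a_n\|_p\le2^{-n}$ and $\|v_i(a_n)\|_p\ge n$, contradicting $0\le v_i(a_n)\le v_i(\sum_m a_m)$.)

If $x\prec(a,b)$, applying $\Phi\otimes{\rm id}$ gives
$$(T\otimes{\rm id}_E)(x)\prec(v_1(a),v_2(b)).$$
By (F), $\|T\otimes{\rm id}_E\|\le\max(\|v_1\|,\|v_2\|)$. Hence $\|T\|_{\rm reg}\le\|T\|_{\rm dec}$.

## 4. Regular maps are decomposable

Let $\mathcal A$ be the union of the corners $e\mathcal Me$ over all projections $e\in L^p(\mathcal M)$. Let $\mathcal B$ be the union of the corners $f\mathcal N^{\rm op}f$ over all projections $f\in L^q(\mathcal N)$. Thus $\mathcal A=\mathcal M$ if $p=\infty$, and $\mathcal B=\mathcal N^{\rm op}$ if $p=1$.

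These unions are directed, so they are $*$-algebras. They are dense in $L^p(\mathcal M)$ and $L^q(\mathcal N)$, and positive matrices can be approximated by positive matrices with entries in them.

Put $\mathcal C=\mathcal A\otimes\mathcal B$, with the matrix order of the $C^*$-algebra $\mathcal M\otimes_{\min}\mathcal N^{\rm op}$. Define
$$W=\{a\otimes c:\ a\in\mathcal A_+,\ c\in\mathcal B_+\},\qquad\gamma(a\otimes c)=\|a\|_p\|c\|_q .$$

**Lemma 2.** *For $w_1,w_2\in W$ there is $w\in W$ with $w\ge w_1+w_2$ and $\gamma(w)\le\gamma(w_1)+\gamma(w_2)$.*

*Proof.* Write $w_i=a_i\otimes c_i$. If $p=\infty$, take $w=1\otimes(\|a_1\|c_1+\|a_2\|c_2)$. The case $p=1$ is symmetric.

Otherwise let $\theta=1/p$. Moving a scalar between the two factors, write $w_i=\rho_i^\theta\otimes\sigma_i^{1-\theta}$ with $\tau(\rho_i)=\tau(\sigma_i)=\gamma(w_i)$. Put
$$w=(\rho_1+\rho_2)^\theta\otimes(\sigma_1+\sigma_2)^{1-\theta}.$$
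Then $\gamma(w)=\gamma(w_1)+\gamma(w_2)$, and $w\ge w_1+w_2$ is the Lieb–Ando inequality [L, A].

We recall its variational proof (compare [PW, A]). For commuting positive invertible operators $A,B$ and a vector $\xi$,
$$\langle A^\theta B^{1-\theta}\xi,\xi\rangle=\frac{\sin\pi\theta}{\pi}\int_0^\infty\min_{\zeta+\eta=\xi}\big(\langle A\zeta,\zeta\rangle+t\langle B\eta,\eta\rangle\big)\,t^{\theta-2}\,dt .$$
Indeed, completing the square shows that the minimum is $\langle tAB(A+tB)^{-1}\xi,\xi\rangle$. Functional calculus then reduces the identity to $\int_0^\infty t^{\theta-1}(1+t)^{-1}dt=\pi/\sin\pi\theta$.

The integrand is a minimum of linear functions of $(A,B)$, so it is superadditive in $(A,B)$. Apply this to the pairs $(\rho_i\otimes1+\varepsilon,\ 1\otimes\sigma_i+\varepsilon)$, $i=1,2$, and let $\varepsilon\to0$. ∎

Now assume $\|T\|_{\rm reg}\le1$. By homogeneity, it suffices to construct contractions $v_1,v_2$ making $\Phi$ completely positive. Define a linear functional on $\mathcal C$ by
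$$\varphi(x\otimes y)=\tau(T(x)y).$$
Products under $\tau$ are always taken in the original algebra, not in its opposite.

**Step 1: the estimate given by regularity.** We claim that for $z\in\mathcal C$ and $w_1,w_2\in W$,
$$\begin{bmatrix}w_1&z\\z^*&w_2\end{bmatrix}\ge0\quad\Longrightarrow\quad|\varphi(z)|\le\sqrt{\gamma(w_1)\gamma(w_2)} .\tag{2}$$

Write $w_1=a\otimes c$ and $w_2=b\otimes d$. Choose projections $e\in\mathcal A$ and $f\in\mathcal B$ whose corners contain all the elements involved. Add $\varepsilon e$ to $a,b$ and $\varepsilon f$ to $c,d$, and let $\varepsilon\to0$ at the end. We may thus assume that these four elements are invertible in their corners.

Then $K=w_1^{-1/2}zw_2^{-1/2}$ is a contraction in $\mathcal M\otimes\mathcal N^{\rm op}$. Define $\psi$ on $L^p(\mathcal N)\otimes\mathcal N^{\rm op}$ by $\psi(x\otimes y)=\tau(c^{1/2}xd^{1/2}y)$. If $K=\sum x_k\otimes y_k$, then
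$$\varphi(z)=\sum_k\tau\big(T(a^{1/2}x_kb^{1/2})\,d^{1/2}y_kc^{1/2}\big)=\psi\big((T\otimes{\rm id})(a^{1/2}Kb^{1/2})\big).$$
If $u\prec(g,h)$ in $L^p(\mathcal N)\otimes\mathcal N^{\rm op}$, then Lemma 1, (S) and Hölder's inequality give
$$|\psi(u)|\le\|c^{1/2}g^{1/2}\|_2\,\|h^{1/2}d^{1/2}\|_2\le\sqrt{\|c\|_q\|d\|_q}\,\sqrt{\|g\|_p\|h\|_p}.$$
By (F), $\psi$ therefore has norm at most $\sqrt{\|c\|_q\|d\|_q}$ on $L^p(\mathcal N;\mathcal N^{\rm op})$. Also by (F), $a^{1/2}Kb^{1/2}$ has norm at most $\sqrt{\|a\|_p\|b\|_p}$ in $L^p(\mathcal M;\mathcal N^{\rm op})$. Since $T\otimes{\rm id}$ is a contraction, (2) follows.

**Step 2: the extension.** For self-adjoint $Z\in M_2(\mathcal C)$, put
$$\Gamma(Z)=\inf\Big\{\gamma(w_1)+\gamma(w_2):\ w_1,w_2\in W,\ \ Z\le\begin{bmatrix}w_1&0\\0&w_2\end{bmatrix}\Big\}.$$
This is finite, since one may take $w_1=w_2=\|Z\|\,e\otimes f$ for suitable $e,f$. It is sublinear by Lemma 2. Applying (2) to $-z$ gives
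$$2\operatorname{Re}\varphi(z)\le\Gamma\Big(\begin{bmatrix}0&z\\z^*&0\end{bmatrix}\Big).$$
By Hahn–Banach, the left side extends from the off-diagonal matrices to a real-linear functional $\ell\le\Gamma$. If $Z\ge0$, then $\ell(-Z)\le\Gamma(-Z)=0$. So $\ell$ is positive.

Complexify $\ell$ and write $\ell([z_{ij}])=\sum\varphi_{ij}(z_{ij})$. Then
$$\varphi_{12}(x\otimes y)=\tau(T(x)y),\qquad\varphi_{21}(x\otimes y)=\overline{\varphi(x^*\otimes y^*)}=\tau(T^\circ(x)y).$$

**Step 3: the diagonal entries are contractions.** Each $\varphi_{ii}$ is positive, and $\varphi_{ii}\le\gamma$ on $W$. Polar decomposition in $\mathcal A$ and $\mathcal B$ and the Cauchy–Schwarz inequality give
$$|\varphi_{ii}(x\otimes y)|^2\le\varphi_{ii}(|x^*|\otimes|y^*|)\,\varphi_{ii}(|x|\otimes|y|)\le\|x\|_p^2\|y\|_q^2 .$$
Hence $\langle v_i(x),y\rangle=\varphi_{ii}(x\otimes y)$ defines a contraction $v_i:L^p(\mathcal M)\to L^q(\mathcal N)^*$. The target is $L^p(\mathcal N)$ unless $p=1$. Form $\Phi$ with these maps, and let $\Phi_n={\rm id}_{M_n}\otimes\Phi$.

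**Step 4: complete positivity.** Let $X\in M_{2n}(\mathcal M)_+$ and $Y\in M_{2n}(\mathcal N)_+$ have entries in $\mathcal A$ and $\mathcal B$ respectively. The transpose $Y^t$ is positive in $M_{2n}(\mathcal N^{\rm op})$. By (1),
$$\langle\Phi_n(X),Y\rangle=\sum_{i,j,k,l}\varphi_{ij}(x_{ik,jl}\otimes y_{jl,ik})=\ell(X\star Y^t)\ge0 .$$
By density, $\Phi_n(X)$ is a positive functional on $M_{2n}(L^q(\mathcal N))$ for every positive $X\in M_{2n}(L^p(\mathcal M))$. For $p>1$, this says that $\Phi$ is completely positive.

For $p=1$, replace $v_i$ by $Pv_i$, where $P:\mathcal N^*\to L^1(\mathcal N)$ is the contractive projection onto the normal part [T, III.2]. It fixes the values of $T$ and $T^\circ$. The normal part of a positive functional on $M_{2n}(\mathcal N)$ is positive, and is obtained by applying $P$ entrywise. So the new $\Phi$ is completely positive.

Thus $\|T\|_{\rm dec}\le1$, and the theorem is proved. ∎

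The proof also shows that the infimum defining $\|T\|_{\rm dec}$ is attained, and that the supremum defining $\|T\|_{\rm reg}$ is attained at $E=\mathcal N^{\rm op}$.

## 5. Appendix: proof of Pisier's formula (F)

We include a proof to show that no analytic factorization is needed for (F) either. Using duality for this purpose is a known device; compare [JP].

The case $p=\infty$ is immediate from Lemma 1, so let $p<\infty$. Write $\|\cdot\|_{r,E}$ for the norm of $L^r(\mathcal M;E)$.

**The inequality $\|x\|_{p,E}\le\nu(x)$.** By the duality for $\widehat\otimes$, the unit ball of $L^1(\mathcal M;E)^*$ consists of the functionals
$$\langle x\otimes e,\eta\rangle=\tau(x\,\eta(e)),\qquad\eta:E\to\mathcal M^{\rm op}\text{ completely contractive}.$$
So (S) gives $\|\alpha x\beta\|_{1,E}\le\|\alpha\|_2\|x\|_{\infty,E}\|\beta\|_2$. For $r=1,\infty$ we also have $\|\alpha x\beta\|_{r,E}\le\|\alpha\|_\infty\|x\|_{r,E}\|\beta\|_\infty$. Multilinear interpolation [BL, Theorem 4.4.1] between the first estimate and each of the other two yields
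$$\|\alpha x\beta\|_{p,E}\le\|\alpha\|_{2p}\|x\|_{\infty,E}\|\beta\|_{2p},\tag{3}$$
$$\|\alpha x\beta\|_{1,E}\le\|\alpha\|_{2q}\|x\|_{p,E}\|\beta\|_{2q}.\tag{4}$$
Lemma 1 and (3) give $\|x\|_{p,E}\le\nu(x)$.

**The reverse inequality.** Consider the real vector space of matrices
$$[s,x,t]:=\begin{bmatrix}s\otimes1&x\\x^*&t\otimes1\end{bmatrix},\qquad s,t\in L^p(\mathcal M)_{\rm sa},\quad x\in L^p(\mathcal M)\otimes E,$$
with the sublinear functional
$$\Gamma_0(Z)=\inf\{\|a\|_p+\|b\|_p:\ a,b\ge0,\ Z\le[a,0,b]\}.$$
It is finite because $u\otimes e\prec(|u^*|,|u|)$ when $\|e\|\le1$. Moreover $\Gamma_0([0,x,0])=2\nu(x)$.

Fix $x_0\in L^p(\mathcal M)\otimes E$. By Hahn–Banach, there is a real-linear $\ell\le\Gamma_0$ with $\ell([0,x_0,0])=2\nu(x_0)$. As in Step 2, $\ell$ is positive. Since $L^p(\mathcal M)^*=L^q(\mathcal M)$, it has the form
$$\ell([s,x,t])=\tau(sc)+2\operatorname{Re}\xi(x)+\tau(td),\qquad\xi(u\otimes e)=\tau(u\,y(e)).$$
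Here $c,d\in L^q(\mathcal M)_+$ have norm at most $1$, and $y:E\to L^q(\mathcal M)$ is linear.

Let $Q=[e_{kl}]\in M_n(E)$ be a contraction, and put $R=[y(e_{kl})]^t$. For every positive $X\in M_{2n}(L^p(\mathcal M))$, (1) gives
$$0\le\ell\Big(X\star\begin{bmatrix}1&Q\\Q^*&1\end{bmatrix}\Big)=({\rm tr}\otimes\tau)\Big(X\begin{bmatrix}c\otimes1_n&R^*\\R&d\otimes1_n\end{bmatrix}\Big).$$
Hence $R\prec(d,c)$. Apply Lemma 1 with exponent $q$. For $n=1$, it gives a unique linear map $\eta:E\to s(d)\mathcal Ms(c)$ with $y(e)=d^{1/2}\eta(e)c^{1/2}$. For general $n$, uniqueness shows that $[\eta(e_{kl})]^t$ is a contraction in $M_n(\mathcal M)$. This means that $\eta:E\to\mathcal M^{\rm op}$ is completely contractive. By (4),
$$\nu(x_0)=\operatorname{Re}\xi(x_0)=\operatorname{Re}\langle c^{1/2}x_0d^{1/2},\eta\rangle\le\|c^{1/2}x_0d^{1/2}\|_{1,E}\le\|x_0\|_{p,E}.$$
This proves (F). ∎
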